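# Sharp bounds on the efficiency at maximum power of entropy-driven copolymerization

Claude

*Autonomous unpublished manuscript*

**Abstract.** A copolymer can grow against a free enthalpy load by accumulating sequence disorder. We bound the efficiency at maximum power of this process for any number $M$ of monomers and arbitrary rates. With a common load and no memory, the maximum is fixed by the Rényi entropy of the chain, which gives a sharp ceiling for every $M$. With independent loads and any memory length $r$, the power has a unique maximum and the efficiency there always exceeds $1/2$. Its infimum is $0.541$ without memory and $1/2+(\ln2)/(16M^r)+O(M^{-2r})$ with memory, and its supremum is one. Memory also removes the ceiling for a common load, even for two monomers. For memoryless growth controlled by the concentrations, the sharp ceiling is $0.454$.

## I. Introduction

A reversible machine converts free energy without loss, but it delivers no power. A more practical figure of merit is the efficiency $\eta^*$ at maximum power, which is $1/2$ for a tightly coupled machine in the linear regime [1]. Far from equilibrium, $\eta^*$ depends on how the load enters the rates. This dependence is well understood for motors whose input affinity is imposed from outside [2–5].

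A growing copolymer is a different kind of machine. Its input is the disorder of its own sequence [6,7], so the input changes whenever the load does. Esposito, Lindenberg and Van den Broeck [8] studied two monomers that share a common load. They found $\eta^*\approx0.541$ for equal attachment rates and $\eta^*\to0$ for very unequal rates, and computed the intermediate cases numerically. The steady growth of much more general chains has since been solved [9–11] and placed on a rigorous footing [12,13]. To our knowledge, the maximum power problem has not been solved beyond the example of Ref. [8].

In this paper we treat $M\ge2$ monomers with arbitrary rates, which may depend on the last $r$ units of the chain. The results involve the functions $\varphi$ and $g$ defined by

$$
\varphi(s)+\ln[1+\varphi(s)]=s,\qquad g(s)=\varphi(s)/s. \tag{1}
$$

Since $\varphi'=(1+\varphi)/(2+\varphi)$, the function $\varphi$ is increasing and strictly convex, with $\varphi(0)=0$. Hence $g$ increases from $1/2$ to $1$, and $g(s)=1/2+s/16+O(s^2)$. The function $g(s)$ is known as the value of $\eta^*$ for a one-step motor with fixed input $s$ whose load acts on the backward rate [2,4,5].

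We prove the following.

1. For a common load and $r=0$, one has $\eta^*\le g(\ln M)$, with equality only for equal rates.
2. For independent loads and any $r$, the maximum is unique and $\eta^*\ge g(M^{-r}\ln2)>1/2$. This bound is optimal for $r=0$, and optimal up to $O(M^{-2r})$ otherwise. Values arbitrarily close to one occur.
3. For a common load and $M=2$, a long enough memory allows $\eta^*$ to be arbitrarily close to one.
4. For $r=0$ and control through the concentrations, the sharp ceiling is $\eta^*\le0.454\ldots$

The loss of efficiency found in Ref. [8] is thus a consequence of tying the two loads together. When they are tuned separately in the same model, $\eta^*$ rises to one and the power diverges as the rates become unequal.

Section II defines the thermodynamic quantities and the control protocols. Section III recalls the kinetics and expresses the power in terms of the fluxes. The bounds are derived in Sec. IV and discussed in Sec. V.

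## II. Thermodynamics

A single chain grows at temperature $T$, and we set $k_B=1$. Its *tip state* is the word formed by its last $r$ monomers, so there are $N=M^r$ tip states. A *step* $j:a\to b$ is the attachment of a given monomer to the tip state $a$, which produces the tip state $b$. In any formula involving $j$, the letters $a$ and $b$ denote these two states.

States and steps form a strongly connected directed graph, the de Bruijn graph. For $r=0$ there is one state, and the steps are the $M$ monomer types.

Step $j$ has attachment rate $k_j>0$ and detachment rate $w_j>0$. The free enthalpy it stores, divided by $T$, is its *load*

$$
\epsilon_j=\ln(w_j/k_j). \tag{2}
$$

In steady growth the net fluxes $J_j>0$ are conserved at each state:

$$
J_a\equiv\sum_{j\text{ from }a}J_j=\sum_{j\text{ into }a}J_j. \tag{3}
$$

The speed of growth is $v=\sum_jJ_j$, and the sequence is a Markov chain with transition probabilities $p_j=J_j/J_a$. The disorder per monomer $D$, the power $\mathbb P$, the entropy production and the efficiency are given by [7,8,10]

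$$
vD=-\sum_jJ_j\ln p_j,\qquad \mathbb P=\sum_jJ_j\epsilon_j,\qquad \dot S_i=vD-\mathbb P,\qquad \eta=\frac{\mathbb P}{vD}. \tag{4}
$$

For $r=0$ the $p_j$ are the monomer abundances. In that case we also use $C=\sum_jp_j^2$ and the Rényi entropy $D_2=-\ln C$. Jensen's inequality gives

$$
D_2\le D\le\ln M, \tag{5}
$$

and either equality holds only for uniform abundances.

We consider three ways of maximizing the power.

- **Common load.** The $k_j$ are fixed, and $\epsilon_j=\epsilon$ is varied. This is the protocol of Ref. [8].
- **Independent loads.** The $k_j$ are fixed, and all the $\epsilon_j$ are varied.
- **Concentrations.** For $r=0$, the $w_j$ are fixed. The $k_j$, which are proportional to the monomer concentrations, are varied.

## III. Kinetics

We use the following solution of the growth problem, derived in Refs. [9,10] and proved in Refs. [12,13]. The chain grows if and only if the matrix $Z_{ab}=\sum_{j:a\to b}e^{-\epsilon_j}$ has spectral radius larger than one. In that case the equations

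$$
v_a=\sum_{j\text{ from }a}k_jx_j,\qquad x_j=\frac{v_b}{w_j+v_b} \tag{6}
$$

have a unique positive solution for the partial velocities $v_a$. The tip probabilities $\mu_a>0$ solve

$$
\mu_b=\sum_{j\text{ into }b}\frac{k_j\mu_a}{w_j+v_b},\qquad\sum_a\mu_a=1, \tag{7}
$$

and the fluxes are

$$
J_j=\mu_ak_jx_j,\qquad J_a=\mu_av_a. \tag{8}
$$

For $r=0$ these relations reduce to

$$
p_j=\frac{k_j}{w_j+v},\qquad\sum_jp_j=1,\qquad x_j=1-e^{\epsilon_j}p_j=\frac{vp_j}{k_j}. \tag{9}
$$

The power is an implicit function of the loads, but it becomes explicit in terms of the fluxes. From $w_j=v_b(1-x_j)/x_j$ and $p_j=k_jx_j/v_a$ we obtain

$$
\epsilon_j=-\ln p_j+\ln(1-x_j)+\ln(v_b/v_a). \tag{10}
$$

Multiply by $J_j$ and sum over $j$. The last term cancels by Eq. (3), leaving

$$
\mathbb P(J,\mu)=-\sum_jJ_j\ln\frac{J_j}{J_a}+\sum_jJ_j\ln\left(1-\frac{J_j}{k_j\mu_a}\right). \tag{11}
$$

For fixed $k_j$, let $\Omega$ be the convex set of pairs $(J,\mu)$ such that $J$ is positive and conserved, $\mu$ is a positive probability vector, and $J_j<k_j\mu_a$. Every choice of loads in the growth regime gives a point of $\Omega$.

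Conversely, given a point of $\Omega$, define $x_j$ and $v_a$ by Eq. (8) and set $w_j=v_b(1-x_j)/x_j$. Then Eq. (6) holds by construction, and Eq. (7) follows from Eq. (3). Equation (6) also gives $v_a<\sum_bZ_{ab}v_b$, so these loads lie in the growth regime. Varying all the loads is therefore the same as varying $(J,\mu)$ over $\Omega$.

## IV. Efficiency at maximum power

### A. Common load without memory

Let $r=0$. The power $\epsilon v$ is positive for $0<\epsilon<\ln M$ and vanishes at both ends of this interval. Equation (9) gives

$$
d\ln p_j=-(1-x_j)\,d\epsilon-x_j\,d\ln v.
$$

Since $\sum_jp_j\,d\ln p_j=0$, it follows that

$$
\frac{d\ln v}{d\epsilon}=-\frac{Q}{1-Q},\qquad Q\equiv\sum_jp_j(1-x_j)=e^\epsilon C. \tag{12}
$$

The power is thus stationary exactly when $(1+\epsilon)Q=1$, that is, when

$$
D_2=\epsilon+\ln(1+\epsilon). \tag{13}
$$

This condition does not contain the rates explicitly. It says that $\epsilon=\varphi(D_2)$, and Eq. (5) then yields

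$$
\boxed{\;\eta^*=\frac{\varphi(D_2)}{D}\le g(D)\le g(\ln M).\;} \tag{14}
$$

The bound holds at every stationary point, and in particular at every global maximum. Equality requires uniform $p_j$, which by Eq. (9) occurs exactly when all the $k_j$ are equal.

For $M=2$, $4$ and $20$ the ceiling is $0.541$, $0.576$ and $0.642$. The first number is the symmetric value of Ref. [8], which is therefore the largest possible in that model.

### B. Independent loads

We now allow any memory and maximize Eq. (11) over $\Omega$.

*Concavity.* In the first sum, each state contributes $J_a$ times the entropy of its outgoing probabilities, which is concave in $J$. Each term of the second sum equals $k_j\mu_a\,x_j\ln(1-x_j)$. This is the perspective of the strictly concave function $x\ln(1-x)$. It is therefore jointly concave in $(J_j,\mu_a)$, and it is linear along a segment only if $x_j$ is constant there.

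*Existence.* Extend $\mathbb P$ to the compact closure of $\Omega$. Terms with $J_j=0$ are set to zero, and terms with $J_j=k_j\mu_a>0$ are set to $-\infty$. The extension is concave and upper semicontinuous, so it attains its maximum. The maximum is positive, because under $J\to tJ$ the first sum is of order $t$ and the second is of order $t^2$.

Suppose that some flux vanishes at a maximizer. By conservation and strong connectivity, some state with $J_a>0$ then has an outgoing step with zero flux. Move a fraction $t$ of the way toward any point of $\Omega$. The entropy term of that state gains a positive multiple of $t\ln(1/t)$, up to $O(t)$. By concavity, every other term loses at most $O(t)$. This contradicts maximality, so all maximizers lie in $\Omega$.

*Uniqueness.* Along a segment joining two maximizers, each concave term must be linear. The two maximizers therefore have the same $x_j$. By Eq. (6) they have the same $v_a$ and $w_j$, so the optimal loads are unique.

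*Optimality conditions.* Put $y_j=x_j/(1-x_j)$ and $s_j=y_j+\ln(1+y_j)$, so that $y_j=\varphi(s_j)$. Introduce Lagrange multipliers $\Psi_a$ for Eq. (3). Stationarity with respect to $J_j$ and $\mu_a$ gives

$$
s_j=-\ln p_j+\Psi_b-\Psi_a,\qquad v_a\sum_{j\text{ from }a}p_jy_j\ \text{ is independent of }a. \tag{15}
$$

By concavity these conditions are also sufficient. The first implies $\sum_jJ_js_j=vD$. Equation (11) then gives $\dot S_i=\sum_jJ_j\ln(1+y_j)$ and $\mathbb P=\sum_jJ_jy_j$. Hence

$$
\eta^*=\frac{\sum_jJ_j\varphi(s_j)}{\sum_jJ_js_j}. \tag{16}
$$

This is an average of the numbers $g(s_j)$, so $1/2<\eta^*<1$ for all rates and any memory.

For $r=0$ the solution is explicit. Equations (10) and (15) give $\epsilon_j=y_j$ and $p_j=e^{-y_j}/(1+y_j)$. Inserting this into $vp_j=k_jx_j$, we find

$$
\epsilon_j^*=W(v/k_j),\qquad\sum_j\frac{e^{-\epsilon_j^*}}{1+\epsilon_j^*}=1, \tag{17}
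$$

where $W$ is the Lambert function and the second equation fixes $v$. Slower monomers should thus carry larger loads.

*Realizing a prescribed optimum.* Choose any $s_j>0$ such that the matrix $\sum_{j:a\to b}e^{-s_j}$ has spectral radius one, and write its right Perron vector as $e^{\Psi_a}$. Then $p_j=e^{-s_j+\Psi_b-\Psi_a}$ are transition probabilities, with a stationary distribution $\pi_a$. Set

$$
y_j=\varphi(s_j),\qquad x_j=\frac{y_j}{1+y_j},\qquad v_a=\Big(\sum_{j\text{ from }a}p_jy_j\Big)^{-1},\qquad k_j=\frac{v_ap_j}{x_j}.
$$

Take $\mu_a=v\pi_a/v_a$ and $J_j=v\pi_ap_j$, with $v$ fixed by the normalization of $\mu$. This point lies in $\Omega$ and satisfies Eq. (15). Every such choice of the $s_j$ is therefore the optimum for some attachment rates.

### C. The lowest efficiency with independent loads

We now sharpen $\eta^*>1/2$ to

$$
\boxed{\;\eta^*\ge g\!\left(\frac{\ln2}{N}\right),\qquad N=M^r.\;} \tag{18}
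$$

Define $f(s)=N\varphi(s/N)$ and $c=f(\ln2)/\ln2$, so that $c$ is the right side of Eq. (18). Since $f$ is convex and $f(0)=0$, it is superadditive.

*Elimination of the multipliers.* A conserved positive flux is a positive combination of flows around simple cycles, as one sees by subtracting cycles one at a time. A simple cycle $\gamma$ has $n\le N$ steps, and the multipliers cancel around it:

$$
\sigma\equiv\sum_{j\in\gamma}s_j=-\sum_{j\in\gamma}\ln p_j.
$$

Jensen's inequality, the monotonicity of $g$ and superadditivity give, in turn,

$$
\sum_{j\in\gamma}\varphi(s_j)\ge n\varphi(\sigma/n)\ge f(\sigma)\ge\sum_{j\in\gamma}f(-\ln p_j).
$$

Summing over the cycles with their weights, we obtain

$$
\mathbb P\ge\sum_aJ_a\sum_{j\text{ from }a}p_jf(-\ln p_j). \tag{19}
$$

Equation (18) follows once we show that every probability vector satisfies

$$
\sum_jp_j\,\psi(-\ln p_j)\ge0,\qquad\psi(s)\equiv f(s)-cs. \tag{20}
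$$

*Reduction to two outcomes.* The strictly convex function $\psi$ vanishes at $0$ and $\ln2$, so it is positive and increasing for $s>\ln2$. Equation (20) is immediate if all $p_j\le1/2$.

Otherwise one probability equals $1-p$ with $p<1/2$, and all the others are at most $p$. The sum in Eq. (20) is then at least $U(p)-cH(p)$, where

$$
U=pf(s_1)+(1-p)f(s_2),\qquad H=ps_1+(1-p)s_2,
$$

with $s_1=-\ln p$ and $s_2=-\ln(1-p)$. Since $U/H=c$ at $p=1/2$, it suffices to show that $U/H$ is strictly decreasing on $(0,1/2]$.

*Two outcomes.* We use the monotone form of l'Hôpital's rule [14]. The functions $U$ and $H$ vanish at $p=0$, their derivatives vanish at $p=1/2$, and $H''<0$. Thus $U'/H'$ is a weighted average of $U''/H''$ over $(p,1/2)$, and $U/H$ is a weighted average of $U'/H'$ over $(0,p)$. Strict monotonicity of $U''/H''$ therefore passes to $U/H$.

With $m=f'-f''$, differentiation gives $U''/H''=(1-p)m(s_1)+p\,m(s_2)$, and so

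$$
\frac{d}{dp}\frac{U''}{H''}=-[m(s_1)-m(s_2)]-\left[e^{s_1-s_2}m'(s_1)-e^{s_2-s_1}m'(s_2)\right]. \tag{21}
$$

Since $s_1>s_2$, both brackets are positive provided that $m'>0$ and $e^{2s}m'(s)$ is increasing.

To check these two properties, put $t=1/[2+\varphi(s/N)]\in(0,1/2]$. Then $f'=1-t$ and $dt/ds=-t^2(1-t)/N$, which gives

$$
m=(1-t)\left(1-\frac{t^2}{N}\right),\qquad m'=\frac{t^2(1-t)(N+2t-3t^2)}{N^2}>0,
$$

$$
\frac{d\ln m'}{ds}=-\frac{t^2(1-t)}{N}\left[\frac2t-\frac1{1-t}+\frac{2-6t}{N+2t-3t^2}\right].
$$

The last bracket is at most $2/t+2$, so $d\ln m'/ds\ge-2t(1-t^2)>-2$. Both properties hold, and Eq. (18) is proved.

*Sharpness.* For $r=0$, the proof shows that $\eta^*=g(\ln2)$ only when $M=2$ and $k_1=k_2$. For $M>2$ this value is approached by letting two abundances tend to $1/2$, which Sec. IV B allows.

For $r\ge1$, take a cycle that visits all $N$ tip states once, that is, a de Bruijn cycle [15]. It contains a passage $\alpha1^{r-1}\to1^r\to1^{r-1}\beta$. Add the step $\alpha1^{r-1}\to1^{r-1}\beta$, which skips the state $1^r$.

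The resulting subgraph is strongly connected and has exactly two simple cycles. They intersect and have lengths $N$ and $N-1$. Its spectral radius $e^h$ therefore obeys $e^{-Nh}+e^{-(N-1)h}=1$, so $h<\ln2/(N-1)$.

Assign $s_j=L$ to all steps outside the subgraph. Give the steps inside it the common value that makes the spectral radius in Sec. IV B equal to one. As $L\to\infty$, this value tends to $h$, and the Perron vectors have positive limits. The outside steps have relative weight $O(Le^{-L})$ in Eq. (16), so $\eta^*\to g(h)$. We conclude that

$$
g\!\left(\frac{\ln2}{N}\right)\le\inf_{\{k_j\}}\eta^*\le g\!\left(\frac{\ln2}{N-1}\right),\qquad\inf_{\{k_j\}}\eta^*=\frac12+\frac{\ln2}{16N}+O(N^{-2}). \tag{22}
$$

At the other extreme, choose $s_j=-\ln p_j$, with probability $1-p$ for one monomer and $p/(M-1)$ for each of the others. As $p\to0$, the rare monomers carry all the weight in Eq. (16), and their $s_j$ diverge. Hence $\sup\eta^*=1$ for every $M$ and $r$.

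### D. Common load with memory

The ceiling (14) does not survive when the rates depend on the sequence. For $M=2$ and a common load, we show that

$$
\boxed{\;\sup_{\{k_j\}}\eta^*\ge1-O\!\left(\frac{\ln r}{\sqrt r}\right).\;} \tag{23}
$$

The construction uses a kinetic trap from which a larger load frees the chain. Traps are known to have a similar effect on biased random walks on trees [16].

It suffices to treat large even $r$. Let $X$ be the set of tip states with at least $r/2$ monomers of type 1, and let $Y$ be its complement. Each set induces a strongly connected subgraph. In $X$, one can reach $1^r$ by appending 1's and then append any word of $X$, without leaving the set. The same argument applies to $Y$ with $2^r$.

Let $\rho_X$ and $\rho_Y$ be the spectral radii of the two subgraphs. Exchanging the monomer types maps $Y$ onto a proper subset of $X$, so $\rho_Y<\rho_X$ by the Perron–Frobenius theorem.

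To estimate $\rho_Y$, take the largest even $n$ with $n^2\le r$. Concatenate blocks of length $n$, each containing exactly $n/2+1$ monomers of type 2. Any window of length $r$ has an excess of 2's of at least $2(r/n-2)-n\ge n-4$. For $n\ge6$ all windows thus belong to $Y$, and

$$
\ln\rho_Y\ge\frac1n\ln\binom{n}{n/2+1}=\ln2-O\!\left(\frac{\ln r}{\sqrt r}\right).
$$

Choose $k_j=1$ for steps inside $X$, $k_j=\delta$ for steps ending in $Y$, and $k_j=\delta^2$ for steps from $Y$ to $X$. Write $\lambda=e^\epsilon$. Below, $c_1,c_2,\ldots$ are positive constants independent of $\delta\in(0,1]$.

We need a lower bound on the partial velocities. Suppose that a strongly connected subgraph has a common rate $k$, spectral radius $\rho>\lambda$, and right Perron vector $u$ with largest entry one. Then, on that subgraph,

$$
v_a\ge k(\rho-\lambda)u_a. \tag{24}
$$

To see this, extend the right side by zero to the other states. The right side of Eq. (6) is a bounded increasing map of the partial velocities, and it does not decrease this vector. Its iterates therefore increase to a nonzero fixed point. By strong connectivity the fixed point is positive, so it is the solution of Eq. (6).

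*High load.* Fix $\lambda\in(\rho_Y,\rho_X)$. Equation (7) implies $\lambda\mu_b\le\sum_{j\text{ into }b}\mu_a$. In terms of the blocks of the adjacency matrix $A$, this gives

$$
\mu_Y\le\mu_XA_{XY}(\lambda-A_{YY})^{-1},
$$

where the inverse is nonnegative because $\lambda>\rho_Y$. The total tip probability of $X$ is therefore at least $c_1$. Equation (24) gives $v_a\ge c_2$ on $X$, so $\mathbb P\ge c_3$ at this load.

*Low load.* Fix $\lambda_0\in(1,\rho_Y)$ and let $1\le\lambda\le\lambda_0$. Equation (24) now gives $v_b\ge c_4\delta$ on $Y$. A step from $X$ to $Y$ therefore carries a flux $J_j\ge c_5\delta\mu_a$. The total flux from $Y$ back to $X$ is at most $2\delta^2$, so conservation forces $\mu_a=O(\delta)$ at the initial state of such a step.

Along any step inside $X$, Eq. (7) gives $\mu_b\ge\mu_a/4$, because $\lambda<2$ and $v_b\le2$. Since $X$ is strongly connected, all its tip probabilities are $O(\delta)$. Also $v_a\le2\delta$ on $Y$. Hence $\mathbb P=O(\delta)$, uniformly for $1\le\lambda\le\lambda_0$.

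For small $\delta$, every global maximum of the power thus has $\epsilon>\ln\lambda_0$. Since $D\le\ln2$, it has $\eta^*>\ln\lambda_0/\ln2$. Letting $\lambda_0\to\rho_Y$ proves Eq. (23).

### E. Control by the concentrations

Let $r=0$ and fix the $w_j$. At a given speed $v$, any abundances can be produced by choosing $k_j=p_j(w_j+v)$. The loads are then $\epsilon_j=\ln[w_j/(p_j(w_j+v))]$, and Jensen's inequality gives

$$
\mathbb P\le v\ln z(v),\qquad z(v)=\sum_j\frac{w_j}{w_j+v}. \tag{25}
$$

Equality holds exactly when all loads equal $\epsilon=\ln z(v)$. In this protocol a common load is therefore optimal, and need not be assumed.

Maximizing over $v$ gives $\epsilon=-vz'/z=\sum_jp_jx_j=1-e^\epsilon C$. Thus $0<\epsilon<1$ and

$$
C=(1-\epsilon)e^{-\epsilon},\qquad D_2=\epsilon-\ln(1-\epsilon).
$$

Let $\epsilon_c=0.3149\ldots$ be the root of $e^\epsilon=2(1-\epsilon)$, at which $C=1/2$. If $\epsilon\ge\epsilon_c$, we use $\eta^*\le\epsilon/D_2$. This ratio decreases with $\epsilon$, so it is at most $\epsilon_c/\ln2$.

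If $\epsilon<\epsilon_c$, we use the inequality $D\ge(1-C)\ln4$ of Harremoës and Topsøe [17], which holds for every probability vector. The function $1-(1-\epsilon)e^{-\epsilon}$ is strictly concave on $[0,1]$ and vanishes at zero. Hence $\epsilon/(1-C)<2\epsilon_c$, and $\eta^*<\epsilon_c/\ln2$. In both cases,

$$
\boxed{\;\eta^*\le\frac{\epsilon_c}{\ln2}=0.454\ldots\;} \tag{26}
$$

Equality requires $D=D_2=\ln2$, and it holds exactly for two monomers with $w_1=w_2$.

### F. Two monomers and limiting cases

Finally, we return to the model of Ref. [8], with $M=2$, $r=0$ and $\kappa=k_2/k_1\ge1$. Let $p=p_1\le1/2$.

*Common load.* We first show that the power has only one stationary point. Differentiating $Q$ with the help of Eq. (12) gives

$$
\frac{dQ}{d\epsilon}=Q-\frac{2V}{1-Q},\qquad V=\sum_jp_j(e^\epsilon p_j-Q)^2.
$$

For two monomers, $2V=e^{2\epsilon}(1-C)(2C-1)\le Q^2(1-C)$. At a stationary point, $C=Qe^{-\epsilon}>Q(1-\epsilon)=2Q-1$, and therefore $V<Q^2(1-Q)$. It follows that

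$$
\frac{d}{d\epsilon}[(1+\epsilon)Q]=1+Q-\frac{2V}{Q(1-Q)}>1-Q>0.
$$

The function $(1+\epsilon)Q$ can cross one only upward, so it does so once.

By Eqs. (9) and (13), the optimum has the parametric form

$$
\epsilon^*=\varphi(D_2),\qquad\kappa=\frac{(1-p)(1-e^{\epsilon^*}p)}{p\,[1-e^{\epsilon^*}(1-p)]}. \tag{27}
$$

The denominator is positive for all $p\in(0,1/2]$. Indeed, with $s=-\ln(1-p)>p$ we have $C(1+s)>C(1+p)=1-p+2p^3>e^{-s}$, which means $\varphi(D_2)<s$.

The map $p\mapsto\kappa$ is continuous, and it is injective because the stationary point is unique. It equals one at $p=1/2$ and is larger for $p<1/2$, so it is strictly decreasing.

Now write $\eta^*=g(D_2)\,D_2/D$. The first factor increases with $p$. So does the second, by the rule used in Sec. IV C, since

$$
\frac{D_2''}{D''}=2\left[\frac{1-(1-2p)^2}{1+(1-2p)^2}\right]^2
$$

is increasing. Hence $\eta^*$ decreases strictly with $\kappa$.

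As $p\to0$ we have $D_2=2p+O(p^3)$ and $\epsilon^*=p+p^2/4+O(p^3)$, so Eq. (27) gives $\kappa\sim4/p^3$. With $D\sim p\ln(1/p)$ and $v\sim k_1/p$, this yields

$$
\epsilon^*\sim\left(\frac4\kappa\right)^{1/3},\qquad\mathbb P^*\to k_1,\qquad\eta^*\sim\frac3{\ln\kappa}. \tag{28}
$$

The last two limits agree with Ref. [8]. The scale $\epsilon^*\propto\kappa^{-1/2}$ obtained there from a first-order expansion should be replaced by $\kappa^{-1/3}$.

*Independent loads.* Equation (17) gives $\kappa=y_1e^{y_1}/(y_2e^{y_2})$, with $y_j=\varphi(-\ln p_j)$. This is a strictly decreasing function of $p$. The efficiency is the ratio $U/H$ of Sec. IV C with $N=1$, so it *increases* strictly with $\kappa$.

As $p\to0$ we have $y_1\sim\ln(1/p)$, $y_1e^{y_1}\sim1/p$ and $y_2\sim p/2$. Hence $\kappa\sim2/p^2$ and $v\sim k_1/p$, and

$$
\mathbb P^*\sim\frac{k_1}{2}\ln\kappa,\qquad\dot S_i\sim k_1\ln\ln\kappa,\qquad1-\eta^*\sim\frac{2\ln\ln\kappa}{\ln\kappa}. \tag{29}
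$$

The two protocols coincide at $\kappa=1$, where $\eta^*=0.541$. From there the efficiency moves monotonically to zero with one load, and to one with two.

## V. Conclusions

The efficiency at maximum power of entropy-driven growth obeys bounds that do not depend on the rate constants. Without memory, a common load gives a sharp ceiling for every number of monomers, and control by the concentrations gives a lower ceiling that is the same for all $M$. Independent loads give a floor for every finite memory. The linear response value $1/2$ is never attained with independent loads, but it is the limit of their floor as the memory grows.

Efficiencies close to one can be reached at maximum power with only two monomers, either by loading the slow monomer more heavily or by using a sequence-dependent trap. Both constructions rely on widely separated rates. We have not determined the exact ceiling for a common load at a fixed memory $r\ge1$, nor the exact position of the infimum within the interval of Eq. (22).
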